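# Hyperbolic boundary problems with large oscillatory coefficients: uniform estimates and sharp growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider weakly stable hyperbolic boundary problems with a zero-order coefficient of size $O(1)$ that oscillates with wavelength $\epsilon$ along an incoming phase. Suppose first that the uniform Lopatinski condition fails on a single line. We prove that estimates uniform in $\epsilon$ hold for all such coefficients if and only if the boundary matrix annihilates the polarization of that phase. If it does, the coefficient need only be bounded. If it does not, a real coefficient $M\cos\theta$ produces solutions that grow at least like $\exp(c\,\epsilon^{-1/3}t)$, even when the phases are nonresonant. This settles a question of Williams. For any number of bad lines, and under nondegeneracy conditions, the worst growth exponent is $\mathbb L/(2\mathbb L+1)$, where $\mathbb L$ is the length of the longest chain of resonant interactions. We also lower the amplification exponent in Williams's estimate for coefficients with positive spectrum, and give matching lower bounds.

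## 1. Introduction

On $\mathbb R_t\times\mathbb R_{x_1}\times\{x_2>0\}$ consider

$$\partial_tu+B_1\partial_{x_1}u+B_2\partial_{x_2}u+\mathcal D(\phi_N/\epsilon)u=F,\qquad Bu|_{x_2=0}=G,\qquad u|_{t<0}=0.\tag{1.1}$$

Here $B_1,B_2,B$ are constant matrices, $0<\epsilon\le1$, and $\mathcal D$ is $2\pi$-periodic unless we say otherwise. The unperturbed problem is in the WR class of [BRSZ]: the uniform Lopatinski condition fails to first order on $m+1$ lines $\mathbb R\beta_0,\dots,\mathbb R\beta_m$ in the hyperbolic region. The phase $\phi_N=\beta_0\cdot(t,x_1)+\underline\omega_Nx_2$ is one of the $p$ incoming phases over $\beta_0=(\sigma_0,\eta_0)$.

Williams [W] studied (1.1) as a model for the linearized equations behind Mach stem formation and vortex sheet roll-up. The unperturbed problem loses one derivative [CG], so the term $\mathcal Du$ cannot simply be absorbed. The question is whether an estimate survives with constants independent of $\epsilon$.

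### 1.1. The singular system

Put $\mathcal A(\tau,\eta)=-B_2^{-1}(\tau I+\eta B_1)$. As in [W], write $u=U(t,x,\beta_0\cdot(t,x_1)/\epsilon)$, with $U(t,x,\theta)$ periodic in $\theta$. After multiplying $F$ by a constant matrix, we are led to

$$D_{x_2}U-\mathcal A\Big(D_t+\frac{\sigma_0}\epsilon D_\theta,\,D_{x_1}+\frac{\eta_0}\epsilon D_\theta\Big)U-\mathrm iB_2^{-1}\mathcal D\Big(\theta+\frac{\underline\omega_Nx_2}\epsilon\Big)U=F,\qquad BU|_{x_2=0}=G.\tag{1.2}$$

Let $U^\gamma=e^{-\gamma t}U$, and let $\Lambda$ be the Fourier multiplier $|(\sigma-\mathrm i\gamma,\eta)+k\beta_0/\epsilon|$, where $k$ is dual to $\theta$. We seek a priori estimates, for solutions such that $U^\gamma$ and its trace are in $L^2$, of the form

$$\gamma^{1/2}\|U^\gamma\|+|U^\gamma(0)|\le K\rho^{\mathbb E}\big(\gamma^{-3/2}\|\Lambda F^\gamma\|+\gamma^{-1}|\Lambda G^\gamma|\big),\qquad \rho=1+\frac1{\epsilon\gamma^2}.\tag{1.3}$$

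The estimate is *uniform* if it holds for $\gamma\ge\gamma_0$ with $K,\mathbb E,\gamma_0$ independent of $\epsilon$. In [W] the place of $\rho$ is taken by $1/(\epsilon\gamma)$. Note that $\rho\le2/(\epsilon\gamma)$ for $1\le\gamma\le1/\epsilon$.

### 1.2. One and two-sided cascades

For coefficients with positive Fourier spectrum, [W, Theorem 2.11] gives a uniform estimate with $\mathbb E=m+\sum\mathbb M_{i,j}$. The sum has one term for each pair of an outgoing mode and an incoming mode other than $N$. Theorem 2.5 replaces this exponent by $\max(\mathbb K^*,m-1)$, where $\mathbb K^*\le\sum\mathbb M_{i,j}$. In case (b) of Williams's theorem, the exponent $m+(N-p)(p-1)$ drops to at most $\max(1,m-1)$.

For two-sided spectrum, which includes every nonconstant real coefficient, [W, Theorem 2.12] gives a uniform estimate when $p=1$, $m=0$ and $\mathcal D$ is regular enough. Section 6 of [W] asks what happens for $p\ge2$ in the absence of resonances. Zahl [Z] obtained an estimate in that case, restricted to frequencies $|(\tau,\eta)|\lesssim\epsilon^{\alpha-1}$ with $0<\alpha<1$. For $m=0$ we answer the question completely (Corollary 2.10). In particular, Zahl's frequency restriction cannot in general be removed.

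### 1.3. Instability and optimality of the estimates

When uniform estimates fail, we find the rate at which they fail. For almost all values of the characteristic roots, and a generic real coefficient, it is $\epsilon^{-1/3}$. Arithmetic relations among the roots can raise the exponent to $\frac25,\frac37,\dots$ or $\frac12$. We also prove two assertions on the optimality of one-sided estimates that [W] anticipated without proof (Remark 2.11).

Related phenomena have been found in other settings. Coulombel and Williams [CW, Appendix C] argue formally that resonances destroy the Mach stem expansion. Kilque [Ki] proves, for simplified profile equations with two boundary phases, that resonance and amplification can lift a small perturbation to leading order. Lu and Texier [LT] treat resonant instability for the Cauchy problem.

### 1.4. Remarks on the proofs

Informally, the coefficient converts an incoming wave of boundary frequency $s\beta_0/\epsilon$ into an outgoing wave of frequency $(s+r)\beta_0/\epsilon$, which is amplified on reflection. The combined gain is $1/(\epsilon\gamma^2)$ if the interaction is resonant and $1/\gamma$ if it is not. Since $s$ is an arbitrary real number, no irrationality assumption can exclude resonance. A chain of $n$ resonant interactions closed by one nonresonant interaction has gain $\epsilon^{-n}\gamma^{-2n-1}$. This explains the exponent $n/(2n+1)$.

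Section 3 follows the scheme of [W]. The weighting of outgoing modes, the integration by parts, the amplification factors and the numbers $\Omega_{ij}$ all come from that paper. We change the norm, refine the factors, and replace the enumeration of cascades by a choice of weights. Section 5 uses a different method: we apply Kreiss's estimate to $\varphi(D_{x_2})U$ for suitable functions $\varphi$. Section 6 reduces the problem to a finite determinant.

**Notations.** We write $\|\cdot\|$ for interior $L^2$ norms and $|\cdot|$ for norms of vectors and traces. Set $[v]=\gamma^{1/2}\|v\|+|v(0)|$, $\langle r\rangle=1+|r|$, $x=x_2$ and $D=-\mathrm i\partial_x$. Constants do not depend on $\epsilon$ or on the frequency.

## 2. Assumptions and main results

The two standing assumptions are those of [W].

**Assumption 2.1.** The matrices $B_1,B_2,B$ are real. For real $(\eta,\xi)\ne0$, the $N\times N$ matrix $\eta B_1+\xi B_2$ has simple real eigenvalues $\chi_1<\dots<\chi_N$. The matrix $B_2$ is invertible with $p$ positive eigenvalues, $1\le p<N$, and $B$ is $p\times N$ of rank $p$.

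Write $X=(\tau,\eta)=(\sigma-\mathrm i\gamma,\eta)$. For $\gamma>0$, let $E^s(X)$ be the spectral subspace of $\mathcal A(X)$ for the upper half-plane. It has dimension $p$ and extends continuously to real $X\ne0$ [K].

The hyperbolic region $\mathcal H$ consists of the real $X\neq0$ at which $\mathcal A(X)$ is diagonalizable with real eigenvalues. Near such a point the eigenvalues $\omega_q$ are simple and analytic. They are *outgoing* ($q\in\mathcal O$, $\partial_\tau\omega_q>0$) or *incoming* ($q\in\mathcal I$, $\partial_\tau\omega_q<0$), and $N\in\mathcal I$. The letter $i$ always denotes an outgoing index and $j$ an incoming one.

Choose dual right and left eigenvectors $v_q,\ell_q$ that are analytic, homogeneous of degree zero, and real for real $X$. Let $v_+=(v_i)$ and $v_-=(v_j)$, and let $\Pi^+,\Pi^-$ be the corresponding projectors. Underlining denotes the value at $\beta_0$.

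**Assumption 2.2.** For $\gamma>0$, $B$ is injective on $E^s(X)$. The set of real $X\neq0$ where injectivity fails is a nonempty subset of $\mathcal H$, and $\partial_\tau\det Bv_-\ne0$ on it.

Together with the origin, this set is a finite union of lines $\Upsilon=\bigcup_{n=0}^m\mathbb R\beta_n$ [W, §2]. We take $|\beta_n|=1$. Define

$$\Omega_{ij}=\frac{\underline\omega_i-\underline\omega_N}{\underline\omega_j-\underline\omega_i}.$$

Then $\Omega_{iN}=-1$, and $\Omega_{ij}\notin\{0,-1\}$ for $j\ne N$.

**Definition 2.3.** Let $S\subset\mathbb Z$, $r\in S\setminus0$ and $s\in\mathbb R$. The pair $(s,s+r)$ is a *resonant step* if $s=r\Omega_{ij}$ for some $i$ and some $j\ne N$.

- A *chain* is a sequence of such steps, each starting where the preceding one ends.
- A *ladder* is a sequence of such steps $(s_q,s_q')$ with $s_1<s_1'\le s_2<s_2'\le\cdots$ and all endpoints congruent modulo $1$.

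Let $\mathbb L(S)$ and $\mathbb K(S)$ be the suprema of the numbers of steps in chains and ladders, respectively.

Fix $\vartheta>0$ and $\kappa\ge0$. A step is *near-resonant* if $|s-r\Omega_{ij}|<\vartheta|r|^{-\kappa}$ for some $i$ and some $j\neq N$. Using these steps instead defines $\mathbb L^*(S)$ and $\mathbb K^*(S)$.

If $S$ is finite and $\vartheta$ is small, every near-resonant chain or ladder is a translate of a resonant one. Hence $\mathbb L^*=\mathbb L$ and $\mathbb K^*=\mathbb K$ in that case.

**Definition 2.4.** A *cross resonance* is a pair $Y,Y'$, lying on two different lines among $\mathbb R\beta_1,\dots,\mathbb R\beta_m$, such that $Y-Y'=\beta_0$ and $\omega_i(Y)=\omega_j(Y')+\underline\omega_N$ for some $i,j$. There is none if $m\le1$.

In the next two theorems $S$ is the spectrum of $\mathcal D$. It may contain $0$. We assume

$$\sum_r\langle r\rangle^{2+\kappa}|\widehat{\mathcal D}(r)|<\infty.\tag{2.1}$$

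For $\kappa=0$ this is weaker than the regularity required in [W, Theorem 2.11].

**Theorem 2.5 (Energy estimate: nonnegative spectrum).** *Let $S\subset\{0,1,2,\dots\}$ and $\mathbb K^*(S)<\infty$. Then (1.3) holds uniformly with*

$$\mathbb E=\max(\mathbb K^*(S),\,m-1).$$

*In particular:*

*(a) If $\Omega_{ij}\in(-1,0)$ for all $i$ and all $j\ne N$, one can take $\kappa=0$ and $\mathbb E=\max(1,m-1)$.*

*(b) If $S$ is finite, one can take $\mathbb E=\max(\mathbb K(S),m-1)$, and $\mathbb K(S)\le|S\setminus0|\,(N-p)(p-1)$.*

**Theorem 2.6 (Energy estimate: arbitrary spectrum).** *(a) Estimate (1.3) holds with $\mathbb E=0$ for $\gamma\ge\gamma_0\epsilon^{-1/2}$.*

*(b) Suppose there is no cross resonance and $n=\max(\mathbb L^*(S),1)$ is finite. Then (1.3) holds with $\mathbb E=n$ for $\gamma\ge\gamma_0\epsilon^{-n/(2n+1)}$.*

**Definition 2.7.** The bad lines are *separated* if, for each $\beta\in\{\beta_1,\dots,\beta_m\}$ and each $i$, both of the following hold:

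1. For every real $s$, $\omega_i(\beta)+s\underline\omega_N$ is not an eigenvalue of $\mathcal A(\beta+s\beta_0)$ on $E^s(\beta+s\beta_0)$.
2. $\omega_i(\beta)\ne\nabla\omega_N(\beta_0)\cdot\beta$.

The condition is vacuous when $m=0$. By Proposition 5.1, it also holds for every $m$ when $p=1$ and

$$\partial_\xi\chi_q\ne0\ \text{ on }\mathbb R^2\setminus0\quad\text{for }1<q<N.\tag{2.2}$$

The linearized isentropic Euler equations satisfy (2.2).

**Theorem 2.8 (Energy estimate: bounded coefficients).** *Suppose $B\underline v_N=0$ and the bad lines are separated. There are constants $C,K$, depending only on the unperturbed problem and the phase, such that (1.3) holds with $\mathbb E=0$ for all periodic $\mathcal D\in L^\infty$, all $\epsilon$, and all $\gamma>C\|\mathcal D\|_\infty$. For nonperiodic $\mathcal D\in L^\infty(\mathbb R)$, the same estimate holds for (1.1), with $\Lambda=|(\tau,\eta)|$.*

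The matrix $B\underline v_-$ has corank one. Let the real column $e=(e_j)$ span its kernel, and let the real row $b$ span its left kernel. Put $b_i=-bB\underline v_i$. Some $b_i$ is nonzero, because $B$ has rank $p$. Call $(i,j)$ *active* if $b_ie_j\ne0$, and call a step active if it is resonant for an active pair.

We say that $\mathcal D$ is *unstable at rate $\epsilon^{-a}$* if, for all small $\epsilon$, (1.2) with $F=G=0$ has a nonzero solution

$$e^{\mathrm i(\tau t+\eta x_1)}\sum_kV_k(x_2)e^{\mathrm ik\theta},\qquad\sum_k2^{|k|}\|V_k\|<\infty,\qquad-\operatorname{Im}\tau\ge c\,\epsilon^{-a}.$$

By Lemma 6.1, (1.3) then fails at $\gamma=-\operatorname{Im}\tau$, whatever $K$ and $\mathbb E$ are.

**Theorem 2.9 (Instability and multiple amplification).**

*(a) Suppose $B\underline v_N\ne0$. There is a real matrix $M$ such that $\mathcal D=M\cos\theta$ is unstable at rate $\epsilon^{-1/3}$. If also $\mathbb L(\mathbb Z)=1$, then for each $P\ge1$ the same is true of all real trigonometric polynomials of degree at most $P$ outside a proper algebraic subset.*

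*(b) Suppose $e_N\ne0$ and there is an active chain of length $n\ge1$. Then some real trigonometric polynomial is unstable at rate $\epsilon^{-n/(2n+1)}$.*

*(c) Suppose there is an active ladder of length $n\ge1$, and that either $e_N\ne0$ or the ladder is a chain. Then for some trigonometric polynomial with positive spectrum there is no uniform estimate with $\mathbb E<n$. For a chain, the spectrum can be taken to be the set of its step sizes.*

**Corollary 2.10.**

1. *If $m=0$, a uniform estimate holds for every smooth $\mathcal D$ if and only if $B\underline v_N=0$.*
2. *Under (2.2), for any $m$, a uniform estimate holds for every smooth $\mathcal D$ and every incoming phase over $\beta_0$ if and only if $p=1$.*
3. *Suppose $p\ge2$, all pairs are active, and there is no cross resonance. Let $\mathbb L=\mathbb L(\mathbb Z)$. The least $a$ such that every real trigonometric polynomial admits (1.3) for $\gamma\ge\gamma_0\epsilon^{-a}$ is $\mathbb L/(2\mathbb L+1)$, read as $1/2$ if $\mathbb L=\infty$.*
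4. *Suppose all pairs are active and $m\le\mathbb K(\mathbb N)+1$. The least $\mathbb E\ge0$ valid for all trigonometric polynomials with positive spectrum is $\mathbb K(\mathbb N)$.*

These statements follow directly from the theorems. For the second, note that $B\underline v_j=0$ for at most one $j$, and that $B\underline v_N=0$ automatically when $p=1$.

**Remark 2.11.** (1) Suppose that $|r(1+\Omega_{ij})-r'\Omega_{i'j'}|\ge c|r|^{-\kappa}$ for all nonzero integers $r,r'$ and all pairs with $j,j'\ne N$. With $\kappa=2$ this holds for almost all $(\underline\omega_q)$. Two consecutive near-resonant steps have comparable sizes, so for small $\vartheta$ they would violate this inequality. Thus $\mathbb L^*(\mathbb Z)\le1$, and in the absence of cross resonances Theorem 2.6(b) gives the exponent $1/3$ for every smooth $\mathcal D$.

(2) Taking $\zeta\in\mathbb R\beta_0$ in the hypothesis of [W, Theorem 2.11(a)] gives $\mathbb K^*(\mathbb N)\le\sum\mathbb M_{i,j}$ for $\kappa=0$ and small $\vartheta$. So Theorem 2.5 covers every case of that theorem.

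(3) If an active pair has $\Omega_{ij}\in\mathbb Q\setminus[-1,0]$, there are active chains of every length with positive steps, whose sizes have ratio $1+1/\Omega_{ij}$. Hence no finite $\mathbb E$ works for all coefficients with positive spectrum. If $N=3$, $p=2$, $m=0$ and the active pair has $\Omega_{12}=1$, the optimal exponent for the spectrum $\{1,2,4,\dots,2^{P-1}\}$ is $P$. Both facts were expected in [W, §5.6].

(4) Consider the Euler inflow problem of [CGW, Appendix B] and [W, Remark 2.13], with specific volume $v$, normal velocity $u$, sound speed $c$ and Mach number $\mathsf M=u/c\in(0,1)$. Here $m=0$. At $(c,1)\in\mathbb R\beta_0$ the outgoing root is $2\mathsf M/(1-\mathsf M^2)$. The incoming roots are $0$ and $-1/\mathsf M$, with eigenvectors $(v,c,0)$ and $(0,c,u)$. The boundary matrix maps both eigenvectors to $(vc,uv)$, so all pairs are active. For the acoustic phase, $\Omega_{12}=-2\mathsf M^2/(1+\mathsf M^2)$. The exponent in Corollary 2.10(3) is therefore $1/3$ if $\mathsf M^2$ is irrational and $1/2$ if it is rational.

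## 3. Iteration estimate

### 3.1. Tools for the iteration estimate

Let $\Gamma_\delta(\beta)=\{X:\operatorname{dist}(X,\mathbb R\beta)\le\delta|X|\}$. Fix a small $\delta_1$ and let $\Gamma$ be the union of the disjoint cones $\Gamma_{\delta_1}(\beta_n)$. On $\Gamma$ we take $\omega_q$ odd and $v_q,\ell_q$ even. There, for $\gamma>0$,

$$\operatorname{Im}\omega_i\le-c\gamma,\qquad\operatorname{Im}\omega_j\ge c\gamma,\qquad|\omega_i-\omega_j|\ge c|X|.$$

Homogeneity and Assumption 2.2 force $\eta_0\ne0$. So every $X$ can be written uniquely as $X=y\beta_0+(z,0)$ with $y$ real. Set

$$d=\operatorname{dist}(X,\mathbb R\beta_0),\qquad A=\mathcal A-y\underline\omega_N,\qquad\lambda_q=\omega_q-y\underline\omega_N,\qquad\nu_q=\underline\omega_q-\underline\omega_N.$$

Then $d\sim|z|$, $\gamma\le d\le|X|$ and $|A|\lesssim|X|$. On $\Gamma_{\delta_1}(\beta_0)$,

$$\lambda_q=\nu_qy+O(d),\qquad|\lambda_q|\sim|y|\sim|X|\quad(q\ne N).\tag{3.1}$$

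Let $v\in H^1(\mathbb R_+)$ and $h=(D-A(X))v$. We use Kreiss's estimate [K] (see also [CP, Chapter 7]) in the following form. If a matrix $Q$ satisfies $|Q|\le C_1$, and $|a|\le C_1|Qa|$ for all $a\in E^s(X)$, then

$$[v]\le C\big(\gamma^{-1/2}\|h\|+|Qv(0)|\big),\tag{3.2}$$

where $C$ depends only on $C_1$ and the system.

By Assumption 2.2, the inverse of $B|_{E^s(X)}$ has norm $\lesssim|X|/\operatorname{dist}(X,\Upsilon)$. Taking $Q=\Pi^-$ on $\Gamma$ gives

$$[v]\lesssim\gamma^{-1/2}\|h\|+\frac{|X|}{\operatorname{dist}(X,\Upsilon)}\big(|Bv(0)|+|\Pi^+v(0)|\big).\tag{3.3}$$

Outside any fixed conic neighborhood of $\Upsilon$, taking $Q=B$ gives (3.3) without the $\Pi^+$ term.

For $\operatorname{Im}\mu\le-c\gamma$ define

$$T_\mu h(x)=-\mathrm i\int_x^\infty e^{\mathrm i\mu(x-x')}h(x')\,dx'.$$

This operator inverts $D-\mu$ and commutes with $D$. Therefore

$$[T_\mu h]\lesssim\gamma^{-1/2}\|h\|,\qquad(\mu-A)T_\mu v=T_\mu h-v,\qquad\ell_iv=T_{\lambda_i}\ell_ih\ \text{ on }\Gamma.\tag{3.4}$$

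Now let $V_k(x,\zeta)$ be the Fourier–Laplace transform of $U$. Put

$$X_k=\zeta+k\beta_0/\epsilon,\qquad s_k=\epsilon\,y(X_k)=s_0+k,\qquad W_k=e^{-\mathrm is_k\underline\omega_Nx/\epsilon}V_k.$$

The numbers $z$ and $d$ do not depend on $k$. For fixed $\zeta$, (1.2) becomes

$$(D-A)W=h:=\mathbb MW+f,\qquad BW(0)=g.\tag{3.5}$$

Here $A$ acts on $W_k$ as $A(X_k)$, and

$$(\mathbb MW)_k=\sum_rM_rW_{k-r},\qquad M_r=\mathrm iB_2^{-1}\widehat{\mathcal D}(r).$$

The coefficients of (3.5) are independent of $x$. By Plancherel's theorem, (1.3) follows from

$$[W]\lesssim\rho^{\mathbb E}\mathcal F,\qquad\mathcal F:=\gamma^{-3/2}\|\Lambda f\|+\gamma^{-1}|\Lambda g|.\tag{3.6}$$

We write $\mathcal F_k$ for the same expression formed from $f_k,g_k$.

### 3.2. Amplification factors

Let $\bar d=\min(d,\gamma+1/\epsilon)$, and let $c_1,c_2$ be small constants. Call $k$ *singular* if $\operatorname{dist}(X_k,\mathbb R\beta_n)<c_1\bar d$ for some $n\ge1$.

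If $k$ is singular, then $X_k\in\Gamma_{c_1}(\beta_n)$ and $|X_k|\sim d$. Also $\gamma<c_1\bar d$, which gives $\bar d\le2/\epsilon$. Two consequences follow.

- There are at most $m$ singular indices, one for each line, because increasing $k$ by one moves $X_k$ a distance $\gtrsim1/\epsilon$ across $\mathbb R\beta_n$.
- If $\epsilon d\le c_2$ there is at most one singular index, because every such index has $|s_k|<1/2$.

Put $d_k=\gamma$ for singular $k$, and $d_k=\operatorname{dist}(X_k,\Upsilon)\ge c_1\bar d$ otherwise. Define

$$w_k=|X_k|/d_k,\qquad n_k=[W_k]+\gamma^{-1/2}\|h_k\|+w_k[\Pi^+W_k],$$

omitting the last term when $X_k\notin\Gamma$. Note that $\gamma w_k\le|X_k|$.

**Definition 3.1.** For $k-k'\in S$, define $\mathbb D(k,k')$ as follows.

- *Type I.* If $\epsilon d\le c_2$, both indices are nonsingular, and $(s_{k'},s_k)$ is near-resonant, then $\mathbb D=1/(\epsilon d)$.
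- *Type II.* If $k$ is singular, $k'\ne k$, and either $k'$ is nonsingular or the problem has a cross resonance, then $\mathbb D=\bar d/\gamma$.
- In all other cases $\mathbb D=1$.

### 3.3. Iteration estimate

**Proposition 3.2.** *For every $k$,*

$$n_k\le\frac C\gamma\sum_{r\in S}\langle r\rangle^{1+\kappa}|M_r|\,\mathbb D(k,k-r)\,n_{k-r}+C\frac\gamma{d_k}\mathcal F_k.\tag{3.7}$$

*Proof.* **1. Reduction.** By (3.3) and (3.4), $n_k$ is bounded by a constant times

$$\gamma^{-1}\sum_r|M_r|n_{k-r}+\frac\gamma{d_k}\mathcal F_k+\sum_{i,r}|M_r|\,w_k[T_{\lambda_i(X_k)}W_{k-r}].$$

The last sum is present only if $X_k\in\Gamma$. Fix $\mu=\lambda_i(X_k)$ and $k'=k-r$. Let $Z$ be the least constant with $w_k[T_\mu W_{k'}]\le Z\gamma^{-1}n_{k'}$. We must show that $Z\lesssim\langle r\rangle^{1+\kappa}\mathbb D(k,k')$.

The first formula of (3.4) gives

$$Z\lesssim w_k.\tag{3.8}$$

If $X_{k'}\in\Gamma$, apply the first formula of (3.4) to the outgoing part of $W_{k'}$ and the second to each incoming component. This gives

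$$Z\lesssim\frac{w_k}{w_{k'}}+\max_j\frac{|X_k|}{|E_j|},\qquad E_j=\mu-\lambda_j(X_{k'}).\tag{3.9}$$

In view of (3.8), we may assume $X_k\in\Gamma_{c_1}(\beta)$ for some $\beta\in\{\beta_0,\dots,\beta_m\}$. The small constants $\delta_2,\delta_3$ below are chosen before $c_1$.

**2. The case $|X_{k'}|\le\delta_2|X_k|$.** Since $d\le|X_{k'}|$, we have $X_k\in\Gamma_{\delta_2}(\beta_0)$. Thus $|\mu|\sim|X_k|$, while $|A(X_{k'})|\lesssim\delta_2|X_k|$. Hence $|(\mu-A(X_{k'}))^{-1}|\lesssim1/|X_k|$, and (3.4) gives $Z\lesssim1$.

From now on $|X_{k'}|>\delta_2|X_k|$, so $w_k/w_{k'}\lesssim d_{k'}/d_k$.

**3. The case $\beta=\beta_0$.** Both points lie in $\Gamma_{\delta_1}(\beta_0)$, both indices are nonsingular, and $d_k=d_{k'}=d$. By (3.1),

$$\epsilon E_j=(\nu_i-\nu_j)(s_{k'}-r\Omega_{ij})+O(\epsilon d),\qquad s_{k'}-r\Omega_{ij}=s_k-r(1+\Omega_{ij}).$$

So $|E_N|\gtrsim|X_k|$. The same bound holds for every $j$ if $|s_k|\ge C_1|r|$ with $C_1$ large, and then (3.9) applies.

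Otherwise $r\ne0$, $|X_k|\lesssim|r|/\epsilon$ and $w_k\lesssim|r|/(\epsilon d)$. Now (3.8) suffices if the pair has type I, or if $\epsilon d\ge\min(c_2,c_3\vartheta|r|^{-\kappa})$ for a fixed small $c_3$. In the remaining case the step is not near-resonant, and $\epsilon|E_j|\gtrsim|r|^{-\kappa}$ for $j\neq N$. Then (3.9) gives $Z\lesssim|r|^{1+\kappa}$.

**4. The case $\beta\ne\beta_0$.** Here $|X_k|\sim d$. If $r=0$, (3.9) gives $Z\lesssim1$. Assume $r\neq0$.

Suppose first that both indices are singular and there is no cross resonance. Then $\epsilon X_k/r$ and $\epsilon X_{k'}/r$ are within $O(c_1)$ of the points $Y,Y'$ of the two lines that satisfy $Y-Y'=\beta_0$. Hence $|E_j|\gtrsim|r|/\epsilon\sim|X_k|$. Since $d_k=d_{k'}$, (3.9) gives $Z\lesssim1$.

In all other cases it is enough to prove $Z\lesssim1+|r|\bar d/d_k$.

- If $|X_k|\le|r|/(\delta_3\epsilon)$, then $|X_k|\lesssim|r|\bar d$, and (3.8) suffices.
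- Otherwise $X_{k'}\in\Gamma_{\delta_1}(\beta)$, $|E_j|\gtrsim|X_k|$ and $\bar d\gtrsim1/\epsilon$. Moreover $d_{k'}\le\operatorname{dist}(X_k,\Upsilon)+|r|/\epsilon\le d_k+C|r|\bar d$. Now (3.9) suffices. ∎

## 4. Cascade estimates

**Lemma 4.1.** *There is a constant $K_0\ge1$ with the following property. Suppose $\varpi_k\ge1$ is a bounded sequence such that*

$$\mathbb D(k,k')\,\varpi_{k'}\le\frac\gamma{K_0}\varpi_k\qquad\text{whenever }k-k'\in S.\tag{4.1}$$

*Then*

$$[W]\lesssim\Big(\sup_k\varpi_k\Big)\Big(\sup_k\frac\gamma{d_k\varpi_k}\Big)\mathcal F.$$

*Proof.* For fixed $\epsilon,\zeta$ we have $w_k=O(\langle k\rangle)$. Hence $n_k/(\varpi_k(1+\delta|k|))$ is square summable for $0<\delta\le1$. Divide (3.7) by $\varpi_k(1+\delta|k|)$, and use $1+\delta|k-r|\le\langle r\rangle(1+\delta|k|)$. By Young's inequality and (2.1), the sum on the right is absorbed if $K_0\ge2C\sum\langle r\rangle^{2+\kappa}|M_r|$. Finally let $\delta\to0$. ∎

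Take $\gamma\ge K_0$, and put

$$\rho_1=\max\Big(1,\frac{K_0}{\epsilon d\gamma}\Big),\qquad\rho_2=\max\Big(1,\frac{K_0\bar d}{\gamma^2}\Big).$$

Condition (4.1) holds for a pair of type I if $\varpi_k\ge\rho_1\varpi_{k'}$, and for a pair of type II if $\varpi_k\ge\rho_2\varpi_{k'}$. Since $\gamma\le\bar d\le\min(d,\gamma+1/\epsilon)$,

$$\rho_1\rho_2\lesssim\rho,\qquad\rho_2\le\bar d/\gamma.\tag{4.2}$$

### 4.1. One-sided cascades and proof of Theorem 2.5

Let $l(k)\le\mathbb K^*(S)$ be the maximal length of a ladder of type I pairs with indices at most $k$. Let $l'(k)$ be the number of singular indices at most $k$. The sequence

$$\varpi_k=\rho_1^{l(k)}\rho_2^{l'(k)}$$

is nondecreasing and satisfies (4.1).

For singular $k$ we have $\varpi_k\ge\rho_2$. For nonsingular $k$, (4.2) gives $\gamma/d_k\lesssim1/\rho_2$. Hence the second supremum in Lemma 4.1 is $\lesssim1/\rho_2$.

If $\epsilon d\le c_2$, then $l'\le1$, and we obtain (3.6) with $\mathbb E=\mathbb K^*(S)$. If $\epsilon d>c_2$, then $l=0$ and $l'\le m$, and we obtain (3.6) with $\mathbb E=\max(m-1,0)$. This proves the main assertion.

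In case (a), for small $\vartheta$, every near-resonant step with $r>0$ starts at a negative number and ends at a positive one. A ladder contains at most one such step. In case (b) there are at most $|S\setminus0|(N-p)(p-1)$ resonant steps in all. ∎

### 4.2. The two-sided case and proof of Theorem 2.6

If $\gamma\ge\gamma_0\epsilon^{-1/2}$ with $\gamma_0$ large, then $\rho_1=\rho_2=1$, and $\varpi_k=1$ satisfies (4.1). This proves (a).

For (b), let $l(k)\le n$ be the maximal length of a chain of type I pairs ending at $k$. Set $\varpi_k=\rho_1^{l(k)}$ for nonsingular $k$ and $\varpi_k=\rho_1^n\rho_2$ for singular $k$. Since there is no cross resonance, every type II pair starts at a nonsingular index. Thus (4.1) holds for pairs of both types.

By (4.2), $\sup\varpi_k\le C\rho^n$. So (4.1) holds for the remaining pairs as soon as $CK_0\rho^n\le\gamma$. This is the case for $\gamma\ge\gamma_0\epsilon^{-n/(2n+1)}$, and Lemma 4.1 concludes the proof. ∎

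## 5. Uniform estimates for bounded coefficients

### 5.1. Proof of Theorem 2.8

In the periodic case, $W(x)$ lies in $H=\ell^2$. In the nonperiodic case, use $(t,\phi_N,x_2)$ as coordinates and transform in the first two. This again gives (3.5), with $H=L^2(dy)$ on the line $\{y\beta_0+(z,0)\}$.

We use only that $\mathbb M$ is a bounded operator on $H$, independent of $x$. Its norm $\alpha$ satisfies $\alpha\lesssim\|\mathcal D\|_\infty$. Assume $\alpha/\gamma$ is small.

**1. Strategy.** Let $w=|X|/\operatorname{dist}(X,\Upsilon)$. We prove, for small $\delta$ and each $\beta\in\{\beta_0,\dots,\beta_m\}$, that

$$|w\,\Pi^+W(0)|_{\Gamma_\delta(\beta)}\lesssim\frac\alpha\gamma[W]+\mathcal F.\tag{5.1}$$

The subscript denotes restriction to the cone. Since $\gamma^{-1/2}\|h\|\le(\alpha/\gamma)[W]+\mathcal F$, (3.3) then gives $[W]\lesssim(\alpha/\gamma)[W]+\mathcal F$, and the theorem follows.

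**2. Separation at $\beta\ne\beta_0$.** Suppose the line meets $\Gamma_\delta(\beta)$. Let $X^*$ be its point whose real part lies in $\mathbb R\beta$. Then $|X^*|\sim d$ and $\gamma\lesssim\delta d$. At points of the line inside the cone,

$$|X|\sim d,\qquad\operatorname{dist}(X,\Upsilon)\sim|X-X^*|+\gamma.$$

Fix $i$ and let $\mu=\lambda_i(X^*)$. We claim that, at every point $X$ of the line,

$$[v]\lesssim\gamma^{-1/2}\|(D-A)v\|+d^{-1}|(\mu-A)v(0)|.\tag{5.2}$$

By homogeneity, and the symmetry $X\mapsto-\overline X$, we may assume $X=\beta+s\beta_0-(\mathrm i\gamma,0)$ with $\gamma\lesssim\delta$.

For large $|s|$ we have $X\in\Gamma_{\delta_1}(\beta_0)$, $|\mu-\lambda_j|\gtrsim|s|$ for $j\ne N$, and

$$\mu-\lambda_N=\omega_i(\beta)-\nabla\omega_N(\beta_0)\cdot\beta+O(\delta+1/|s|).$$

Condition 2 of Definition 2.7 gives $|\Pi^-v(0)|\lesssim|(\mu-A)v(0)|$. So (5.2) follows from (3.2) with $Q=\Pi^-$.

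For bounded $s$, condition 1 and the continuity of $E^s$ allow us to take $Q=\mu-A$ in (3.2), once $\delta$ is small. This proves the claim.

**3. Proof of (5.1) for $\beta\ne\beta_0$.** The operator $T_\mu$ commutes with $\mathbb M$. Hence $\tilde W=dT_\mu W$ satisfies

$$(D-A)\tilde W=\tilde h:=\mathbb M\tilde W+dT_\mu f,\qquad(\mu-A)\tilde W=\tilde h-dW=d(T_\mu h-W).$$

By (3.4), $[\tilde W]<\infty$ and

$$\gamma^{-1}[\tilde h]\lesssim\frac\alpha\gamma[\tilde W]+\mathcal F.\tag{5.3}$$

Apply (5.2) to $\tilde W$, take norms in $H$, and absorb. The result is $[\tilde W]\lesssim[W]+\mathcal F$.

Inside the cone,

$$d\,\ell_iW(0)=\ell_i\tilde h(0)-(\mu-\lambda_i)\ell_i\tilde W(0).$$

Here $|\mu-\lambda_i|\lesssim\operatorname{dist}(X,\Upsilon)$, and $|\ell_i\tilde W(0)|\lesssim\gamma^{-1/2}\|\tilde h\|$ by (3.4). Dividing by $\operatorname{dist}(X,\Upsilon)\ge\gamma$ gives $w|\ell_iW(0)|\lesssim\gamma^{-1}[\tilde h]$. Now (5.3) yields (5.1).

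**4. A regularized derivative at $\beta_0$.** Write $\Gamma_0=\Gamma_\delta(\beta_0)$. For large $R$ let

$$W_R(x)=R\int_x^\infty e^{R(x-x')}W(x')\,dx',$$

and define $f_R$ in the same way.

We have $W_R(0)\to W(0)$ in $H$. Indeed, outside $\Gamma_0$ the matrix $A$ is bounded on the line, so $W$ is continuous in $x$ with values in $H$. Inside $\Gamma_0$, diagonalization gives $\sup_x|W(x)|\lesssim|W(0)|+\gamma^{-1/2}\|h\|$, and dominated convergence applies.

Since $DW_R=\mathrm iR(W-W_R)$, the function

$$Z=d^{-1}(A+\mathbb M)W_R=d^{-1}\big(\mathrm iR(W-W_R)-f_R\big)\tag{5.4}$$

has $[Z]<\infty$. It solves $(D-A)Z=h':=\mathbb MZ+d^{-1}(A+\mathbb M)f_R$, and

$$\gamma^{-1/2}\|h'\|\lesssim\frac\alpha\gamma[Z]+\mathcal F.\tag{5.5}$$

On $\Gamma_0$, eliminating $\ell_qW_R$ from (5.4) gives

$$d\,\ell_qZ=\frac{\mathrm iR\lambda_q}{\lambda_q+\mathrm iR}\ell_qW+\frac{\mathrm iR}{\lambda_q+\mathrm iR}\ell_q\mathbb MW_R-\frac{\lambda_q}{\lambda_q+\mathrm iR}\ell_qf_R.\tag{5.6}$$

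By (3.1), $|\lambda_q+\mathrm iR|\sim R+|X|$ for $q\ne N$. Also $|\lambda_N+\mathrm iR|\ge R$, and $|f_R(0)|\le R^{1/2}\|f\|$. At $x=0$, after division by $d$, the last two terms in (5.6) therefore have norm $\lesssim(\alpha/\gamma)|W(0)|+o(1)$ as $R\to\infty$.

After the same division, the coefficient of $\ell_qW$ is bounded for $q=N$. For $q\ne N$ its modulus is comparable to

$$w_R=\frac{R|X|}{d(R+|X|)}.$$

**5. Proof of (5.1) for $\beta_0$.** Let $Y_R=|w_R\Pi^+W(0)|_{\Gamma_0}$, which is finite. The hypothesis $B\underline v_N=0$ gives $Bv_N=O(d/|X|)$. It also implies that the vectors $B\underline v_j$, $j\ne N$, are independent. So the boundary condition yields

$$|w_R\,\ell_jW(0)|_{\Gamma_0}\lesssim Y_R+|W(0)|+\mathcal F\qquad(j\ne N).$$

Outside $\Gamma_0$ we have $|X|\lesssim d$, so the norm of $Z(0)$ there is $\lesssim|W_R(0)|$. Apply (3.2) to $Z$, with $Q=\Pi^-$ on $\Gamma_0$ and $Q=I$ elsewhere. Using (5.5) and (5.6), we get

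$$[Z]\lesssim Y_R+|W(0)|+\mathcal F+o(1).$$

On the other hand, $|\Pi^+Z(0)|_{\Gamma_0}\lesssim\gamma^{-1/2}\|h'\|$ by (3.4). With (5.5) and (5.6), this gives

$$Y_R\lesssim\frac\alpha\gamma\big([Z]+|W(0)|\big)+\mathcal F+o(1).$$

Combine the last two inequalities and absorb $Y_R$. Since $w_R$ increases to $w$ as $R\to\infty$, (5.1) follows. ∎

### 5.2. One incoming mode

**Proposition 5.1.** *If $p=1$ and (2.2) holds, the bad lines are separated.*

*Proof.* **1.** The largest eigenvalue $\chi_N$ is convex, by Gårding's theorem [G], and $\chi_N(0,\pm1)>0$. Let $\mathcal C$ be the convex cone of real $X=(\sigma,\eta)$ for which $\{\xi:\sigma+\chi_N(\eta,\xi)\le0\}$ is nonempty. This set is an interval $[\omega_-(X),\omega_+(X)]$. The function $\omega_+$ is superadditive on $\mathcal C$, and $\omega_-$ is subadditive.

For $1<q<N$ we have $\chi_q(0,1)<0$, so (2.2) gives $\partial_\xi\chi_q<0$. Each of these sheets contributes exactly one simple outgoing root, which is less than $\omega_-(X)$ when $X\in\mathcal C\setminus0$. Also $\chi_1(\eta,\xi)=-\chi_N(-\eta,-\xi)$.

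It follows that the eigenvalue on $E^s(X)$ is $\omega_+(X)$ on $\mathcal C$, is $-\omega_+(-X)$ on $-\mathcal C$, and is nonreal elsewhere. On $\mathcal H\cap\mathcal C$ we have $\omega_i\le\omega_-<\omega_+$.

**2.** Definition 2.7 is unaffected by changing the signs of $\beta$ and $\beta_0$, so assume both lie in $\mathcal C$. Let $X=\beta+s\beta_0$. We show that the eigenvalue on $E^s(X)$, when real, exceeds $\omega_-(\beta)+s\underline\omega_N$.

- If $s\ge0$, then $X\in\mathcal C$ and $\omega_+(X)\ge\omega_+(\beta)+s\underline\omega_N$.
- If $s<0$ and $X\in\mathcal C$, then $\omega_-(\beta)\le\omega_-(X)+|s|\omega_-(\beta_0)<\omega_+(X)+|s|\underline\omega_N$.
- If $s<0$ and $X\in-\mathcal C$, then $|s|\underline\omega_N\ge\omega_+(\beta)+\omega_+(-X)$.

This proves condition 1. Letting $s\to+\infty$ in the first case gives $\nabla\omega_N(\beta_0)\cdot\beta\ge\omega_+(\beta)>\omega_i(\beta)$, which is condition 2. ∎

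## 6. Instability and optimality of the estimates

**Lemma 6.1.** *Suppose (1.3) holds for given $\epsilon,\gamma$ and all solutions vanishing for $t<0$. Then, for every $\zeta$ with $\operatorname{Im}\tau=-\gamma$, every solution of (3.5) with $f=0$ and $[\Lambda W]<\infty$ satisfies $[W]\lesssim K\rho^{\mathbb E}\gamma^{-1}|\Lambda g|$.*

*Proof.* Apply (1.3) to

$$\varphi(t/T,x_1/T)\,e^{\mathrm i(\tau t+\eta x_1)}\sum_kV_ke^{\mathrm ik\theta},$$

where $\varphi\in C_c^\infty(\{t>0\})$. The interior source is $O(1/T)$ relative to the solution. Let $T\to\infty$. ∎

### 6.1. The boundary amplitude equation

Let $\mathcal D$ be a trigonometric polynomial of degree at most $P$, and let $f=0$. Fix a real number $s$, and take

$$s_k=s+k,\qquad X_k=s_k\beta_0/\epsilon+(z,0),$$

where $|z|\lesssim\gamma=-\operatorname{Im}z$, $\gamma$ is large and $\epsilon\gamma$ is small. Constants may now depend on $s$ and $\mathcal D$. Sequences are measured in the norm $\sum2^{|k|}|a_k|$. Throughout, $r=k-k'$.

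If $s_k\ne0$, then $X_k\in\Gamma_{\delta_1}(\beta_0)$, and $v_q,\ell_q,\epsilon\lambda_q/s_k$ are analytic functions of $\epsilon z/s_k$. If $s_k=0$, then $A(X_k)=-zB_2^{-1}$, and we use the eigenvectors of $B_2$. In that case $Bv_-$ is a constant invertible matrix. In both cases, with a suitable normalization of $b$,

$$(Bv_-)^{-1}=\frac{s_k}{\epsilon z}\,e\,b+O(1),\qquad\mathcal R_k:=-(Bv_-)^{-1}Bv_+=\frac{s_k}{\epsilon z}\,e\,(b_i)_{i\in\mathcal O}+O(1).\tag{6.1}$$

Let $a_k=(\ell_jW_k(0))_j$ be the incoming amplitudes. The interior equation is equivalent to

$$W=\mathcal Ea+\mathcal T\mathbb MW,\qquad(\mathcal Ea)_k=\sum_ja_k^jv_j(X_k)e^{\mathrm i\lambda_j(X_k)x}.$$

Here $\mathcal T$ inverts $D-A$ with zero incoming amplitudes, and has norm $O(1/\gamma)$. Thus $a$ determines $W$, analytically in $z$, and $\|h\|\lesssim\gamma^{-1/2}|a|$. The boundary condition becomes

$$a=\mathcal Ja+(Bv_-)^{-1}g,\qquad(\mathcal Ja)_k=\mathcal R_k\big(\ell_iT_{\lambda_i(X_k)}h_k(0)\big)_i.\tag{6.2}$$

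Put $\psi_{ij}=\underline\ell_iB_2^{-1}\mathcal D\underline v_j$ and $\omega_q'=\partial_\tau\omega_q(\beta_0)$. Let $I_0$ be the finite set of indices that are endpoints of resonant steps with $|r|\le4P$. For $\xi\in\mathbb C^{I_0}$ let $\iota\xi=(\xi_ke)_k$. Define $\mathcal N$, with values in $\mathbb C^{I_0}$, by

$$(\mathcal Na)_k=\sum_{k'}\ \sum_{\substack{i,\ j\ne N\\ s_{k'}=r\Omega_{ij},\ r\neq0}}\frac{\mathrm is_kb_i\widehat\psi_{ij}(r)}{\omega_j'-\omega_i'}\,a^j_{k'},\qquad\mathbf n=\mathcal N\iota.$$

**Lemma 6.2.** *Assume one of the following:*

- *(H1) $\mathcal D$ has mean zero and $\mathcal D=B_2\sum_{(i,j)\ \mathrm{active}}\psi_{ij}\underline v_i\underline\ell_j$.*
- *(H2) $\gamma\gtrsim\epsilon^{-1/3}$.*

*Then*

$$\mathcal J=\frac1{\epsilon z^2}\,\iota(\mathcal N+\mathcal N')+\frac1z\mathcal J',$$

*with terms analytic in $z$ and $\mathcal J'$ uniformly bounded. Under (H1), $\mathcal N'=0$. Under (H2), $\mathcal N'=O(1/\gamma)$, and its nonzero blocks correspond to resonant steps.*

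*Each block satisfies $\mathcal J'_{kk'}=J_{kk'}+O(\epsilon\gamma+1/\gamma)$, where $J_{kk'}$ is independent of $(\epsilon,z)$ and linear in $\widehat{\mathcal D}(r)$. Under (H1), if $s_ks_{k'}\ne0$ and $(s_{k'},s_k)$ is not an active step, then*

$$J_{kk'}e=c_{kk'}e,\qquad c_{kk'}=\mathrm is_k\sum_{(i,j)\ \mathrm{active}}\frac{b_ie_j\widehat\psi_{ij}(r)}{\nu_js_{k'}-\nu_is_k}.\tag{6.3}$$

*Proof.* **1. The main term.** Write $h=\mathbb M\mathcal Ea+\mathbb M\mathcal Th$. The first summand contributes to $\mathcal J$ the blocks

$$\mathcal R_k\Big(\frac{\ell_i(X_k)M_rv_j(X_{k'})}{E}\Big)_{i,j},\qquad E=\lambda_j(X_{k'})-\lambda_i(X_k)=\frac{\nu_js_{k'}-\nu_is_k}\epsilon+O(\gamma).$$

We always have $|E|\gtrsim\gamma$. For bounded $r$ there are three possibilities.

- If $\nu_js_{k'}\ne\nu_is_k$, then $|E|\gtrsim\langle s_k\rangle/\epsilon$, and the contribution is $O(1/\gamma)$ uniformly in $k$.
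- If $s_k=0$, then $\mathcal R_k=O(1)$, and the contribution is again $O(1/\gamma)$.
- Otherwise the step is resonant for $(i,j)$, and $E=(\omega_j'-\omega_i')z+O(\epsilon\gamma^2)$. There are finitely many such terms.

By homogeneity, each block is $\epsilon$ times a meromorphic function of $\epsilon z$, with a pole of order at most two. Its Laurent expansion is

$$\frac{(\iota\mathcal N)_{kk'}}{\epsilon z^2}+\frac{J_{kk'}}z+O(\epsilon).$$

To obtain (6.3), note that under (H1) an inactive pair has numerator $O(\epsilon\gamma)$. Either $e_j=0$, or $b_i=0$ and the $i$-th column of $\mathcal R_k$ is $O(1)$. So this pair contributes $O(\epsilon)$ when the block is applied to $e$. The active pairs give (6.3).

**2. The remainder under (H1).** Now $h$ takes values in the span of the $\underline v_i$, and each $M_r$ annihilates that span. For $s_{k'}\ne0$, the eigenvectors at $X_{k'}$ differ from those at $\beta_0$ by $O(\epsilon\gamma/|s_{k'}|)$. Hence

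$$\|M_r(\mathcal Th)_{k'}\|\lesssim\epsilon\langle s_k\rangle^{-1}\|h_{k'}\|.$$

With $\mu=\lambda_i(X_k)$, it follows that

$$|T_\mu M_r(\mathcal Th)_{k'}(0)|\lesssim\epsilon\langle s_k\rangle^{-1}\gamma^{-1/2}\|h_{k'}\|.$$

The same bound holds if $s_{k'}=0$. In that case $r\ne0$, so $|\mu|\sim1/\epsilon$ while $|A(X_{k'})|\lesssim\gamma$, and we use the second formula of (3.4).

Since $|\mathcal R_k|\lesssim\langle s_k\rangle/(\epsilon\gamma)$, the remainder in $\mathcal J$ is $O(\gamma^{-2})$.

**3. The remainder under (H2).** Let $a$ have a single nonzero entry, $a_{k'}^j=1$. Put $\mu=\lambda_i(X_k)$ and $\tilde W=T_\mu W$. Then $\tilde W$ solves the same interior equation as $W$.

By (3.4), the incoming amplitudes of $\tilde W$ are $a/E$ plus terms bounded by $C\gamma^{-1}|(\mathbb M\tilde W(0))_{k''}|$ at each index $k''$. Therefore

$$\tilde W=E^{-1}\mathcal Ea+\mathcal S\tilde W,$$

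where $\mathcal S$ has bandwidth $P$ and blocks of size $O(1/\gamma)$ in the norm $[\,\cdot\,]$. The outgoing amplitude in (6.2) is $\ell_i(\mathbb M\tilde W(0))_k$. By the Neumann series, it differs from the main term by at most

$$C|E|^{-1}(C/\gamma)^{\max(1,\,|r|/P-1)}.$$

Multiply by $\mathcal R_k$. For $|r|\le4P$, the first two possibilities in step 1 give $O(\gamma^{-2})$. By (6.1), the third gives $\iota\mathcal N'/(\epsilon z^2)+O(\gamma^{-2})$, with $\mathcal N'$ as stated.

For $|r|>4P$, either $|s_k|\lesssim|r|$ or $|E|\gtrsim|s_k|/\epsilon$. Thus $|\mathcal R_k|/|E|\lesssim|r|/(\epsilon\gamma^2)\lesssim|r|\gamma$. These blocks sum to an operator of norm $O(\gamma^{-2})$. ∎

Put $\mathcal U=(I-\mathcal J'/z)^{-1}$. Equation (6.2) with $g=0$ has a nonzero solution exactly when

$$\Phi(z):=\det\Big(I-\frac1{\epsilon z^2}(\mathcal N+\mathcal N')\,\mathcal U\iota\Big)=0.$$

**Lemma 6.3.** *(i) Under (H1), if $\mathbf n$ is not nilpotent, then $\mathcal D$ is unstable at rate $\epsilon^{-1/2}$.*

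*(ii) Suppose either that (H1) holds and $\mathbf n^n\mathcal N=0$, or that $\mathbb L(\mathbb Z)=n=1$. If $\mathbf T=\mathbf n^{n-1}\mathcal NJ\iota$ is not nilpotent, then $\mathcal D$ is unstable at rate $\epsilon^{-n/(2n+1)}$.*

*Proof.* (i) With $z=\epsilon^{-1/2}z_1$, we have $\Phi\to\det(I-z_1^{-2}\mathbf n)$ locally uniformly in $\operatorname{Im}z_1<0$. The matrix $\mathbf n$ has zero diagonal and is not nilpotent, so it has an eigenvalue outside $[0,\infty)$. The limit therefore has a zero in the lower half-plane. Hurwitz's theorem gives a nearby zero of $\Phi$ for all small $\epsilon$.

(ii) Put $z=\epsilon^{-n/(2n+1)}z_1$ and $\varrho=1/(\epsilon z^2)$. Then $|\varrho|\to\infty$ and $\varrho^n/z=z_1^{-2n-1}$. Under (H1),

$$\mathcal N\mathcal U\iota=\mathbf n+z^{-1}\mathcal N(J+o(1))\iota,\qquad\det(I-\varrho\mathbf n)=1,$$

$$(I-\varrho\mathbf n)^{-1}\varrho\mathcal N=\varrho^n\big(\mathbf n^{n-1}\mathcal N+o(1)\big).$$

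Hence $\Phi\to\det(I-z_1^{-2n-1}\mathbf T)$.

If $\mathbb L(\mathbb Z)=n=1$, then (H2) holds. No two resonant steps are consecutive, so $(\mathcal N+\mathcal N')\iota(\mathcal N+\mathcal N')=0$. The same computation, with $\mathcal N+\mathcal N'$ in place of $\mathcal N$, gives the same limit.

Every nonzero complex number has a root of order $2n+1\ge3$ in the open lower half-plane. Hurwitz's theorem again concludes the proof. ∎

### 6.2. Proof of Theorem 2.9

The coefficients we construct have the form (H1). They are real when $\widehat\psi_{ij}(-r)=\overline{\widehat\psi_{ij}(r)}$. A nonzero polynomial in the variables $\widehat\psi_{ij}(r)$ cannot vanish at every such choice.

For $j\ne N$, the variable $\widehat\psi_{ij}(r)$ enters $\mathbf n$ only at the step $(r\Omega_{ij},r\Omega_{ij}+r)$. We call it a *label* of that step. The variables $\widehat\psi_{iN}(r)$ do not enter $\mathcal N$.

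**1. Part (a).** Since $B\underline v_N\ne0$, there is an active pair $(i,j)$ with $j\ne N$. Write $\Omega=\Omega_{ij}$ and take $s=\Omega$.

Suppose first that some active pair $(i',j')$ has $\Omega_{i'j'}=-1-\Omega$. If $\Omega=-1/2$, choose $(i',j')=(i,j)$. Take $\psi_{ij}=\psi_{i'j'}=\cos\theta$, and all other $\psi$ zero. The only steps in $\mathbf n$ are $\Omega\leftrightarrow\Omega+1$ and possibly their negatives. So $\mathbf n$ has a $2\times2$ diagonal block with zero diagonal and nonzero off-diagonal entries. Lemma 6.3(i) applies.

Otherwise take $\psi_{ij}=\cos\theta$ alone. The steps in $\mathcal N$ are $(\Omega,\Omega+1)$ and possibly $(-\Omega,-\Omega-1)$. They are not consecutive, since $\Omega\neq-1/2$, so $\mathbf n\mathcal N=0$. The nonzero rows of $\mathbf T$ lie at the ends of these steps.

No entry of $\mathbf T$ connects the two ends, because $J$ involves only $r=\pm1$ and $2\Omega+1\ne\pm1$. The step $(\Omega+1,\Omega)$ is not active. By (6.3), the diagonal entry of $\mathbf T$ at $\Omega+1$ is therefore nonzero. It is an eigenvalue, and Lemma 6.3(ii) applies with $n=1$.

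Now let $\mathbb L(\mathbb Z)=1$. Then the second of these two cases holds. For general $\mathcal D$ of degree at most $P$, the matrix $\mathbf T=\mathcal NJ\iota$ depends polynomially on $\mathcal D$. It is not nilpotent for the example just given, so it is nilpotent only on a proper algebraic subset. Apply Lemma 6.3(ii).

**2. Part (b).** Suppose some active chain is closed. Take one of minimal length $q$, and take $s$ to be one of its points. Choose an active label for each step. Allow only these labels and their conjugates to be nonzero. The product of the chosen labels occurs in $\operatorname{tr}\mathbf n^q$ only through cyclic shifts of the chain, so it has a nonzero coefficient. Hence $\mathbf n$ is not nilpotent for some real choice of $\mathcal D$. Lemma 6.3(i) gives the rate $\epsilon^{-1/2}$, which is more than required.

Suppose instead that no active chain is closed. Choose active labels for the given chain, and add their conjugates. Among the finitely many steps with these labels, select a longest chain. Increasing $n$ if necessary, assume its length is $n$, and let $s$ be its initial point. Then $\mathbf n^n\mathcal N=0$.

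Let $r_*\ne0$ be the total displacement of this chain. Choose $i$ with $b_i\neq0$. Since $e_N\ne0$, we may also allow $\widehat\psi_{iN}(\pm r_*)$ to be nonzero, and this leaves $\mathcal N$ unchanged. A step from the end of an active chain back to its beginning is never active. Hence (6.3) gives

$$\operatorname{tr}\mathbf T=\sum_{k,k'}(\mathbf n^n)_{k'k}\,c_{kk'}.$$

The product of $\widehat\psi_{iN}(-r_*)$ with the labels of the selected chain occurs exactly once in this sum. So $\operatorname{tr}\mathbf T\ne0$ for some real choice of $\mathcal D$, and Lemma 6.3(ii) applies.

**3. Part (c).** If a gap between successive steps of the ladder is itself an active step, add it to the ladder. This only increases $n$. Give one active label of each step a nonzero value.

If gaps remain, choose $i$ with $b_i\ne0$. Choose $\widehat\psi_{iN}(r)$, for each gap length $r$, so that $c_{kk'}\ne0$ across every gap. This is possible by (6.3), since $e_N\ne0$. Set all other coefficients to zero.

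Let $s$ be the first point of the ladder. Take $g$ supported at $k=0$, with $bg_0=1$. Fix a large $\gamma$ and put $z=-\mathrm i\gamma$. The operators $\mathcal N$ and $\mathcal J'$ strictly increase the index, so (6.2) has the solution

$$a=\sum_{q=0}^n\Big(\frac1{\epsilon z^2}\,\mathcal U\iota\mathcal N\Big)^q\mathcal U(Bv_-)^{-1}g.$$

The terms with $q<n$ are $O(\epsilon^{-n})$. The term with $q=n$ uses each step once, in order. Across each gap,

$$\mathcal U_{kk'}e=z^{-1}\big(c_{kk'}e+O(\epsilon\gamma+1/\gamma)\big).$$

By (6.1), for every sufficiently large $\gamma$ the amplitude at the last point of the ladder is at least $c(\gamma)\epsilon^{-n-1}$ as $\epsilon\to0$. Since $|\Lambda g|\sim1/\epsilon$, Lemma 6.1 excludes $\mathbb E<n$. ∎

### 6.3. One incoming mode is not always enough

It is natural to hope that $p=1$ alone implies (1.3) with $\mathbb E=0$. This is false, so Theorem 2.8 needs some hypothesis in addition to $B\underline v_N=0$.

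**Proposition 6.4.** *There are a $3\times3$ problem with $p=1$ and $m=2$, and a matrix $M$, such that the least exponent in a uniform estimate for $\mathcal D=e^{\mathrm i\theta}M$ is $\mathbb E=1$.*

*Proof.* **1. The characteristic curve.** For small $\delta>0$ let

$$\mathsf P(\sigma,\eta,\xi)=\det\begin{pmatrix}\sigma+\xi&\delta\eta&0\\\delta\eta&\sigma-\xi&\delta\eta\\0&\delta\eta&\sigma+\eta-2\xi\end{pmatrix}.$$

This cubic is strictly hyperbolic, with $p=1$. Near $(\sigma,\eta,\xi)=(-\frac16,1,\frac16)$ the middle sheet is incoming and lies over $\mathcal H$. Choose a generic point $p_1$ of the sheet there.

The inner sheet is projectively a convex oval. Its two glancing points divide it into an incoming arc and an outgoing arc, both over $\mathcal H$. Join $p_1$ to a generic interior point of the chord between the glancing points. This line meets the incoming arc at a point $p_0$ and the outgoing arc at a point $p_2'$. Let $p_2$ be the incoming point with the same boundary frequency as $p_2'$.

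The line does not contain the $\xi$-direction, since $p_0$ and $p_1$ are both incoming and $p=1$. So $p_0,p_1,p_2$ are independent and have distinct boundary directions $\beta_0,\beta_1,\beta_2$. By genericity, their $\eta$-components are nonzero.

**2. The system.** In coordinates $(y_0,y_1,y_2)$ relative to the basis $p_0,p_1,p_2$, the cubic $\mathsf P$ has no pure cubes. Hence, for suitable real linear forms $l_q$,

$$\mathsf P=y_1y_2l_0+y_0y_2l_1+y_0y_1l_2=\det\begin{pmatrix}l_0&y_0&0\\l_1&0&y_1\\l_2&-y_2&-y_2\end{pmatrix}.$$

Multiply this matrix on the left by the inverse of its $\sigma$-coefficient, and take the result as $\sigma I+\eta B_1+\xi B_2$. Let $B=(1,0,0)$.

A nonzero kernel vector with $Bu=0$ exists only at multiples of $p_0,p_1,p_2$, since these are the only points where the last two columns are dependent. Such a multiple is real if its $\eta$-component is real. Near each of these points, the kernel equations show that the two vanishing coordinates are $O(Bu)$. So the three zeros are simple, and Assumptions 2.1 and 2.2 hold with $m=2$.

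The collinearity of $p_0,p_1,p_2'$ is a cross resonance, with $Y'\in\mathbb R\beta_1$ and $Y\in\mathbb R\beta_2$. For the outgoing index $i$ involved, $Bv_i(Y)\ne0$.

**3. Amplification.** Take $M=B_2v_i(Y)\ell_N(Y')$ and $X_0=Y'/\epsilon-(\mathrm i\gamma,0)$, with $\gamma$ large and fixed. Set $W_k=0$ for $k<0$ and $W_0=v_N(X_0)e^{\mathrm i\lambda_N(X_0)x}$. Solve (3.5) successively for $k\ge1$, with $f_k=g_k=0$. By (3.7), $n_k\le Cn_{k-1}/\gamma$ for $k\ge2$, so $[\Lambda W]<\infty$. Also $|\Lambda g|\lesssim\gamma$.

The resonance gives $|\ell_iW_1(0)|\sim1/\gamma$, and the other outgoing amplitude is $O(\epsilon)$. Since $Bv_N(X_1)=O(\epsilon\gamma)$, the boundary condition forces $|W_1(0)|\gtrsim1/(\epsilon\gamma^2)$. Lemma 6.1 gives $\mathbb E\ge1$. Theorem 2.5 gives the estimate with $\mathbb E=m-1=1$. ∎

## 7. Discussion

With a single bad line, the existence of uniform estimates for all coefficients is decided by the one condition $B\underline v_N=0$. No Diophantine condition on the phases can replace it. For the Euler inflow problem it fails for both incoming phases.

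This does not show that the quasilinear problems motivating [W] are unstable. Their linearizations have special coefficients and also contain first-order perturbations, and we have not treated them. It does show that when $B\underline v_N\neq0$, a proof of uniform estimates for such a linearization cannot treat the oscillatory zero-order coefficient as arbitrary.

Some degenerate cases remain open. When there are inactive pairs or cross resonances, our upper and lower bounds on the growth exponent need not agree. When $m\ge1$, $B\underline v_N=0$ and the bad lines are not separated, we have no necessary and sufficient condition for uniform two-sided estimates. Finally, we have shown that the term $m-1$ in Theorem 2.5 is needed for $m=2$, but not that it is attained for every $m$.
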